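\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citingtheorem}{}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Homotopy motions of Heegaard surfaces of open books}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K30, Secondary 57K20, 20F28}

\begin{abstract}
Koda and Sakuma proved that, for the Heegaard surface of an open book in a $3$-manifold with an aspherical prime summand, the mapping classes realized by homotopies in the manifold are not generated by those realized by homotopies in the two handlebodies. We remove the hypothesis on the manifold and determine exactly when this gap occurs: it always does, apart from three explicit families. For a genus-$g$ splitting of a lens space of odd order $p$, with $g\ge2$, the quotient of the two groups is cyclic of order $\gcd(p,g-1)$. We also answer two questions of Koda and Sakuma, on domination by products and on powers of book rotations.
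\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Two groups associated with a Heegaard surface}

Let $M=V_1\cup_\Sigma V_2$ be a genus-$g$ Heegaard splitting of a closed, connected, orientable $3$-manifold, and $j:\Sigma\to M$ the inclusion. A \emph{homotopy motion} of $\Sigma$, in the sense of Koda--Sakuma \cite{KS}, is a homotopy from $j$ to $j\circ f$, where $f$ is a self-homeomorphism of $\Sigma$. The classes of such $f$ form the subgroup
\[
\Gamma=\Gamma(M,\Sigma)=\{f\in\MCG(\Sigma)\mid j\circ f\simeq j\}
\]
of the extended mapping class group. The motions that stay in $V_i$ produce the group $\Gamma(V_i)=\ker(\MCG(V_i)\to\Out(\pi_1(V_i)))$. We put
\[
\Lambda=\langle\Gamma(V_1),\Gamma(V_2)\rangle\le\Gamma,
\]
and say that there is a \emph{gap} if $\Lambda\ne\Gamma$.

\subsection{Motivation}

The group $\Lambda$ comes from Minsky's question \cite[Question 5.4]{Gordon} about the simple loops on $\Sigma$ that are null-homotopic in $M$. Its analogue for $2$-bridge spheres was studied by Lee--Sakuma \cite{LS}, and its structure for splittings of high Hempel distance by Bowditch--Ohshika--Sakuma \cite{OS}. Koda and Sakuma asked when $\Lambda=\Gamma$ \cite[Question 0.3(1)]{KS}, and their main result is the following.

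\begin{citingtheorem}[{\cite[Theorem 8.1]{KS}}]
There is a gap whenever $\Sigma$ is induced from an open book decomposition and some prime summand of $M$ is aspherical.
\end{citingtheorem}

Their proof uses the parity of a degree, and the aspherical summand is needed for this degree to be well defined. In the remaining cases they observed that there is no gap for $S^3$, nor for the minimal genus splitting of $\#_g(S^2\times S^1)$, and they announced a gap for generic genus-one splittings of lens spaces.

\subsection{Main results}

A splitting is \emph{flippable} if an ambient isotopy of $M$ exchanges $V_1$ and $V_2$. Every splitting induced from an open book is flippable, by turning the pages half way round. We write $L(1,0)=S^3$ and $L(0,1)=S^2\times S^1$, and we compare manifolds without regard to orientation.

\begin{citingtheorem}[Theorem \ref{thm:main}]
Let $\Sigma$ be a genus-$g$ Heegaard surface of $M$ that is induced from an open book decomposition or, more generally, is flippable. Then $\Lambda=\Gamma$ if and only if one of the following holds.
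\begin{enumerate}
\item $M=\#_g(S^2\times S^1)$.
\item $M=L(3,1)\#\bigl(\#_{g-1}(S^2\times S^1)\bigr)$.
\item $M=L(p,q)$, where $p$ is odd or zero and $\gcd(p,g-1)=1$.
\end{enumerate}
\end{citingtheorem}

The third family comes from an exact computation, which needs no flippability assumption.

\begin{citingtheorem}[Theorem \ref{thm:lens}]
Let $M=L(p,q)$, with $p$ odd or zero, and let $g\ge2$. Then $\Lambda$ is normal in $\Gamma$, and $\Gamma/\Lambda$ is cyclic of order $\gcd(p,g-1)$.
\end{citingtheorem}

Thus stabilization can both create and destroy a gap. For example, every Heegaard splitting of $L(3,1)$ is induced from an open book, and there is a gap exactly when $g=4,7,10,\dots$.

The gaps are detected by four invariants. The first is a version of the degree of \cite{KS} with values in $H_3(\pi_1(M))$. Let $n(M)$ be $0$ if $M$ has an aspherical prime summand, and otherwise the least common multiple of the orders of the fundamental groups of its spherical summands. The degree finds a gap when $n(M)$ is even. It also leads to the following answer to \cite[Question 7.4]{KS}, which extends the description of degrees in \cite[Theorems 7.1 and 7.2]{KS} and refines, for these manifolds, a domination theorem of Kotschick--Neofytidis \cite{KN}.

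\begin{citingtheorem}[Theorem \ref{thm:domination}]
For every Heegaard surface $\Sigma$ of $M$, the degrees of the maps $\Sigma\times S^1\to M$ that restrict to $j$ on $\Sigma\times\{0\}$ form the group $n(M)\ZZ$.
\end{citingtheorem}

The second invariant comes from the winding number cocycle of Chillingworth and Trapp \cite{Chillingworth,Trapp}. It shows that the index $[\Gamma:\Lambda]$ can be infinite, and it gives a negative answer to \cite[Question 8.14]{KS}, which asks whether the squares of the book rotations lie in $\Lambda$ (Corollary \ref{cor:rotation}). The other two invariants are linear representations, needed only for minimal genus splittings of connected sums of lens spaces.

For a lens space, the orientation-preserving part of $\Gamma$ is the stabilizer of a homology class modulo $p$. Abelianizations of such groups were studied by Sato \cite{Sato} and Zhong \cite{Zhong}. Generators of the closely related liftable mapping class groups were found by Dey--Dhanwani--Patil--Rajeevsarathy \cite{DDPR}, who use curve stabilizers and bounding pair maps, as we do. The point of Theorem \ref{thm:lens} is to identify the subgroup that comes from the two handlebodies.

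\subsection{Structure of the paper}

Section \ref{sec:basic} collects basic facts. Sections \ref{sec:degree}, \ref{sec:winding} and \ref{sec:minimal} construct the invariants. Sections \ref{sec:lens} and \ref{sec:three} compute $\Gamma$ for the exceptional families, and Section \ref{sec:main} assembles the classification. References to \cite{KS} follow the numbering of its arXiv version.

\section{Basic properties of the groups $\Gamma$ and $\Lambda$}
\label{sec:basic}

Put $\pi=\pi_1(M)$ and orient $\Sigma$. We write $T_c$ for the Dehn twist about $c$ and $\langle\ ,\ \rangle$ for the intersection form. A superscript $+$ indicates the orientation-preserving subgroup. Let $\Gamma_\pi$ be the group of mapping classes $f$ for which $j_*f_*:\pi_1(\Sigma)\to\pi$ is conjugate to $j_*$. Then $\Lambda\le\Gamma\le\Gamma_\pi$.

A handlebody bounded by $\Sigma$ is identified with its set of meridians, so $\MCG(\Sigma)$ acts on such handlebodies. Let $\Hb$ be the set of those whose meridians are all null-homotopic in $M$. If $\Sigma$ is flippable, then a \emph{flip} is an element $\rho\in\Gamma$ with $\rho V_1=V_2$. We use the following facts.

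\smallskip
(B1) The group $\Gamma^+(V_i)$ is generated by the twists about meridians \cite{Luft}. It has index two in $\Gamma(V_i)$, and the reflection of $V_i\cong F\times I$ in the $I$-factor represents the other coset.

(B2) If a simple loop $c$ is null-homotopic in $M$, then $T_c\in\Gamma$. Indeed, $j$ is homotopic to a map that is constant near $c$.

(B3) A mapping class that preserves both $V_1$ and $V_2$ normalizes $\Lambda$. Suppose that $\Sigma$ is \emph{stabilized}, that is, obtained from a Heegaard surface $\Sigma'$ by adding a trivial handle in a small ball. Dragging the ball along a loop of $\Sigma'$ gives a \emph{handle slide}, which lies in $\Gamma$ and preserves $V_1$ and $V_2$. For a simple loop the slide is $T_cT_{c'}^{-1}$, where $c$ and $c'$ are copies of the loop passing on either side of the handle.

(B4) If $M$ is a connected sum of lens spaces and copies of $S^2\times S^1$, then $\Sigma$ is a connected sum of genus-one splittings of the prime summands and of $S^3$ \cite{Haken,Waldhausen,BO}. So $\Sigma$ is stabilized unless $g$ is the number of prime summands. We write $\Sigma_1,\dots,\Sigma_g\subset\Sigma$ for the resulting one-holed tori, and $a_i,b_i\subset\Sigma_i$ for meridians of $V_1,V_2$. Choose for each $i$ a reflection of $H_1(\Sigma_i)$ that is trivial modulo $a_i$. Then a single element of $\Gamma(V_1)$ preserves every $\Sigma_i$ and induces all these reflections. To see this, take $F$ in (B1) to be a boundary sum of annuli and compose with twists about the $a_i$. The same holds for $V_2$.

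\smallskip
Next we treat genus one, using the reflection group picture of \cite{LS}. Let $M=L(p,q)$ and let $\Sigma$ be a torus with meridians $a$ and $b$. Choose a basis $a,\ell$ of $H=H_1(\Sigma)$ with $\langle a,\ell\rangle=1$ and $b=qa+p\ell$, and put $K=\ZZ a+\ZZ b$. The groups $D_1=\Gamma(V_1)$, $D_2=\Gamma(V_2)$ and $\Gamma_\pi$ consist of the automorphisms of $H$ that are trivial modulo $\ZZ a$, $\ZZ b$ and $K$, respectively.

\begin{lemma}\label{lem:torus}
\begin{enumerate}
\item If $p=3$, then $\langle D_1,D_2\rangle=\Gamma_\pi$, and this group is transitive on the slopes that lie in $K$.
\item If $p\ge4$, then no element of $\langle D_1,D_2\rangle$ takes $a$ to $\pm b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $b=-a+3\ell$. Define reflections $d_1\in D_1$ and $d_2\in D_2$ by
\begin{equation}\label{eq:reflections}
d_1(a)=-a,\quad d_1(b)=b-a,\qquad d_2(a)=a-b,\quad d_2(b)=-b.
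\end{equation}
In the basis $a,\ell$ we have $t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\in D_1$ and $td_2d_1=\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$. These two matrices generate the congruence group of determinant-one matrices that are upper unitriangular modulo $3$, which is $\Gamma_\pi^+$. Every primitive vector in $K$ is, up to sign, the first column of such a matrix.

(2) The groups $D_1$ and $D_2$ act on the hyperbolic plane as infinite dihedral groups, whose mirrors end at the slopes $a$ and $b$, respectively. The two ends of a mirror are slopes meeting at most twice, so no mirror joins $a$ to $b$. A product of a reflection in $D_1$ and one in $D_2$ lies in $\Gamma_\pi^+$, so its trace is $2$ modulo $p$. It is therefore not elliptic, and the two mirrors do not cross.

The ends of the mirrors of $D_1$ cut the circle at infinity into open intervals. Let $I_1$ be the one containing $b$, and define $I_2\ni a$ in the same way from $D_2$. Since mirrors do not cross, the complement of $I_2$ lies in $\overline{I_1}$, and the complement of $I_1$ lies in $\overline{I_2}$. So a nontrivial element of $D_1$ sends $I_1$ into $I_2\setminus I_1$, and a nontrivial element of $D_2$ sends $I_2$ into $I_1\setminus I_2$.

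If some element took the slope $a$ to $b$, we could take it to be an alternating product of nontrivial elements whose rightmost factor is in $D_2$ and whose leftmost factor is in $D_1$. Such a product sends $a\in I_2$ outside $I_1$, a contradiction.
\end{proof}

Finally, we record a standard consequence of transversality.

\begin{lemma}\label{lem:surgery}
Let $Y$ be the wedge of an aspherical complex and finitely many circles, and let $P$ consist of one point, other than the base point, on each circle. Let $u,u':\Sigma\to Y$ be transverse to $P$ and induce conjugate homomorphisms. Then there are homotopic maps $u=u_0,u_1,\dots,u_m=u'$, transverse to $P$, such that consecutive multicurves $C_i=u_i^{-1}(P)$ are disjoint after an isotopy.
\end{lemma}

\begin{proof}
Since $Y$ is aspherical, there is a homotopy $U$ from $u$ to $u'$. We may assume that $U$ is transverse to $P$ and that the time function on the surface $U^{-1}(P)$ is Morse with distinct critical values. Across a critical value, the level multicurve gains or loses a trivial circle, or undergoes a band surgery that respects its coorientation. In each case the new multicurve can be pushed off the old one.
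\end{proof}

\section{The degree and domination by $\Sigma\times S^1$}
\label{sec:degree}

Let $\mu\in H_3(\pi)$ be the image of the fundamental class of $M$. The group $H_3(\pi)$ is the direct sum of the corresponding groups of the prime summands. That group is $\ZZ$ for an aspherical summand, $\ZZ/|G|$ for a summand $S^3/G$, and $0$ for $S^2\times S^1$. In each case it is generated by the fundamental class. Hence $d\mu=0$ if and only if $d\in n(M)\ZZ$.

\begin{theorem}\label{thm:even}
If $\Sigma$ is flippable and $n(M)$ is even (possibly zero), then there is a gap.
\end{theorem}

\begin{proof}
Fix a map $\Sigma\to K(\pi,1)$ inducing $j_*$. It extends over every $V\in\Hb$, uniquely up to homotopy relative to $\Sigma$. Orient each $V$ so that it induces the orientation of $\Sigma$, and let $[V,V']\in H_3(\pi)$ be the image of the fundamental class of $(-V)\cup_\Sigma V'$. Then $[V_1,V_2]=\mu$ for a suitable orientation of $M$, and
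\[
[V,V']+[V',V'']=[V,V''],\qquad [fV,fV']=\deg(f)[V,V']\quad(f\in\Gamma_\pi).
\]
The second identity holds because inner automorphisms act trivially on $H_3(\pi)$.

Thus $\omega(f)=[V_1,fV_1]$ satisfies $\omega(ff')=\omega(f)+\deg(f)\omega(f')$. It vanishes on $\Gamma(V_1)$, and for $f\in\Gamma(V_2)$ we have
\[
\omega(f)=[V_1,V_2]+[fV_2,fV_1]=(1-\deg f)\mu.
\]
So $\omega(\Lambda)\subset2\ZZ\mu$. A flip $\rho$ has $\omega(\rho)=\mu$, which is not in $2\ZZ\mu$ because $n(M)$ is even.
\end{proof}

\begin{theorem}\label{thm:domination}
For every Heegaard surface $\Sigma$ of $M$, the degrees of the maps $\Sigma\times S^1\to M$ that restrict to $j$ on $\Sigma\times\{0\}$ form the group $n(M)\ZZ$.
\end{theorem}

\begin{proof}
Such maps can be concatenated and reversed, so their degrees form a group. If $\phi$ is one of them, then $\phi_*$ factors through $\pi_1(V_1)\times\ZZ$. Hence the composite $\Sigma\times S^1\to M\to K(\pi,1)$ extends over $V_1\times S^1$, and $\deg(\phi)\mu=0$.

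It remains to realize the degree $n=n(M)$ when $n>0$. In this case $\pi$ is a free product of a free group and finite groups whose orders divide $n$. So $\pi$ acts on a set of $n$ points in such a way that each finite factor acts freely. Every component of the associated $n$-fold cover of $M$ is made of punctured $3$-spheres, and so is a connected sum of copies of $S^2\times S^1$.

Let $N$ be the double of $V_1$, mapped to $M$ by folding it onto $V_1$. Taking the connected sum of this map with all components of the cover, we get a degree-$n$ map
\[
N\#\bigl(\#_s(S^2\times S^1)\bigr)\to M.
\]
Since $\pi_1(N)\to\pi$ is onto, we can slide the $s$ new summands over $N$ until their generating circles map to null-homotopic loops. Surgery on these circles gives back $N$, and the map extends over the trace of the surgery. We obtain a degree-$n$ map $u:N\to M$ whose restriction to $V_1$ induces the same homomorphism as the inclusion. As $V_1$ is homotopy equivalent to a graph, we may assume that $u|_{V_1}$ is the inclusion.

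By \cite[Lemma 6.2]{KS} there is a degree-one map $\Sigma\times S^1\to N$ that restricts to the inclusion of $\Sigma$. Its composite with $u$ is the required map.
\end{proof}

\section{Winding numbers and stabilized Heegaard surfaces}
\label{sec:winding}

In this section $g\ge2$. Let $Z\le H_1(M)$ be the image of the center of $\pi$, and put $E=H_1(M)/(2g-2)Z$.

\begin{theorem}\label{thm:winding}
There is a homomorphism $e:\Gamma_\pi\to E$ that vanishes on $\Lambda$. If $\Sigma$ is stabilized, then $e(\Gamma)\supset2E$, and so $[\Gamma:\Lambda]\ge|2E|$.
\end{theorem}

\begin{proof}
Fix a point $*\in\Sigma$. For nowhere zero vector fields $X,X'$ on $\Sigma\setminus\{*\}$, define $\delta(X,X')\in H_1(\Sigma)$ by requiring $\langle\delta(X,X'),c\rangle$ to be the number of turns of $X'$ relative to $X$ along $c$. Both sides of this condition change sign with the orientation of $\Sigma$. So $\delta$ is equivariant under all diffeomorphisms fixing $*$, including those that reverse orientation. Hence $\kappa(f)=\delta(X,f_*X)$ satisfies
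\[
\kappa(ff')=\kappa(f)+f_*\kappa(f')\qquad(f,f'\in\MCG(\Sigma,*)).
\]
A twist adds a copy of $c$ to a loop at each crossing. So, up to a universal sign, $\kappa(T_c)=w(c)[c]$, where $w(c)$ is the winding number of $c$ relative to $X$ (see \cite{Chillingworth,Trapp}). If $c$ and $c'$ cobound a subsurface $R\not\ni*$, then the Poincar\'e--Hopf theorem gives
\begin{equation}\label{eq:bp}
\kappa(T_cT_{c'}^{-1})=\pm\chi(R)[c].
\end{equation}
In particular, pushing $*$ along a loop $\gamma$ has $\kappa=\pm(2g-2)[\gamma]$, with a universal sign. This is \eqref{eq:bp} when $\gamma$ is simple and nonseparating, and it follows in general by additivity.

Let $\Gamma_*\le\MCG(\Sigma,*)$ consist of the classes with $j_*f_*=j_*$ on $\pi_1(\Sigma,*)$. On $\Gamma_*$ the map $j_*\kappa$ is a homomorphism to $H_1(M)$. It does not depend on $X$, since changing $X$ changes $\kappa(f)$ by a term $f_*v-v$. As $j_*$ is onto $\pi$, the forgetful map $\Gamma_*\to\Gamma_\pi$ is onto. Its kernel consists of the pushes along loops that are central in $\pi$. Therefore $j_*\kappa$ descends to a homomorphism $e:\Gamma_\pi\to E$.

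For a meridian $c$ we have $j_*[c]=0$, so $e(T_c)=0$. Let $h$ be the reflection of $V_i\cong F\times I$, positioned so that $*$ lies in its fixed set $\partial F\subset\Sigma$. Then $h\in\Gamma_*$. The pair $(F\setminus\{*\},\partial F\setminus\{*\})$ has vanishing second cohomology, so $F\setminus\{*\}$ carries a nowhere zero vector field tangent to its boundary. Its double $X$ is $h$-invariant, whence $e(h)=0$. By (B1), $e$ vanishes on $\Lambda$.

Finally, the handle slide along a simple loop $\gamma$ avoiding $*$ lies in $\Gamma_*$, and by \eqref{eq:bp} it has $e=\pm2[\gamma]$. Such loops generate $H_1(M)$.
\end{proof}

In particular, $[\Gamma:\Lambda]=\infty$ for every stabilized splitting of a manifold with infinite first homology and centerless fundamental group.

For an open book with monodromy $\varphi$, the surface $\Sigma$ is the union of two pages. Besides the flip $\rho$ given by the half turn, Koda and Sakuma consider the motion that turns one page fully and fixes the other. Its terminal end $\sigma\in\Gamma$ is $\varphi^{-1}$ on the first page and the identity on the second, and $\sigma\in\rho\,\Gamma(V_1)$ \cite[Lemma 6.1]{KS}.

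\begin{corollary}\label{cor:rotation}
There are open books in manifolds with an aspherical prime summand for which no nonzero power of $\rho$ or $\sigma$ lies in $\Lambda$.
\end{corollary}

\begin{proof}
Let $(F',\varphi')$ be an open book of an aspherical manifold $M'$. Let $F''$ have genus two and connected boundary, and let $\varphi''=T_cT_{c'}^{-1}$, where $c$ and $c'$ are nonseparating loops cobounding a genus-one subsurface. The manifold $M''$ of $(F'',\varphi'')$ has $H_1(M'')=H_1(F'')\cong\ZZ^4$. The boundary sum of the two open books is an open book of $M=M'\#M''$, whose fundamental group is centerless.

Place $*$ in the fixed page, so that $\sigma\in\Gamma_*$. As $\varphi'$ is a product of twists in $F'$, it contributes nothing to the $H_1(M'')$-component of $e(\sigma)$. By \eqref{eq:bp} this component is $\pm2[c]$. So $e(\rho)=e(\sigma)$ has infinite order.
\end{proof}

\section{Minimal genus Heegaard surfaces of sums of lens spaces}
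\label{sec:minimal}

In this section
\[
M=L(p_1,q_1)\#\cdots\#L(p_k,q_k)\#\bigl(\#_r(S^2\times S^1)\bigr),\qquad g=k+r,
\]
with $k\ge1$ and $p_i\ge2$. We use the notation of (B4), so $a_i=b_i$ for $i>k$. For $i\le k$ put $K_i=\ZZ a_i+\ZZ b_i\le H_1(\Sigma_i)$, and let $G_i\cong\ZZ/p_i$ be the corresponding free factor of $\pi$.

\begin{theorem}\label{thm:minimal}
There is a gap in each of the following cases.
\begin{enumerate}
\item $\Sigma$ is flippable and $p_1\ge4$.
\item $k\ge2$ and $p_1=\dots=p_k=3$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:minimal}(1)]
If $g=1$, this is Lemma \ref{lem:torus}(2). For $g\ge2$ we construct a representation that isolates the first torus.

Let $\widetilde\Sigma\to\Sigma$ be the regular cover with deck group $\pi$. Since $\pi$ is centerless, each $f\in\Gamma_\pi$ has a unique lift commuting with $\pi$. So $\Gamma_\pi$ acts $\ZZ\pi$-linearly on the quotient $P$ of $H_1(\widetilde\Sigma)$ by the radical of its intersection form.

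The lifts of the loops $\partial\Sigma_i$, and of the $a_i$ with $i>k$, cut $\widetilde\Sigma$ into planar pieces and holed tori, arranged along a tree. Their classes span the radical. The lift of $\Sigma_i$ stabilized by $G_i$ is a holed torus. After capping off its holes, its first homology projects isomorphically to $K_i$, and $G_i$ acts trivially on it. Hence
\[
P=\bigoplus_{i=1}^k\ZZ\pi\otimes_{\ZZ G_i}K_i .
\]
The lifts of the meridians of $V_1$ span the submodule $P_1$ generated by $a_1,\dots,a_k$. Similarly those of $V_2$ span the submodule $P_2$ generated by $b_1,\dots,b_k$.

Let $W$ be a free abelian group of countably infinite rank. As $\pi$ is a free product, we may prescribe the actions of its factors on $W$ independently. Let $\zeta_i$ be a primitive $p_i$-th root of unity, and make $W$ a right $\pi$-module so that
\[
W\cong\ZZ w_0\oplus\ZZ[\zeta_1]^{\oplus\infty}\ \text{ over }G_1,\qquad
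W\cong\ZZ[\zeta_i]^{\oplus\infty}\ \text{ over }G_i\quad(2\le i\le k).
\]
Here $w_0$ is fixed by $G_1$, and a generator of $G_i$ acts on $\ZZ[\zeta_i]$ by $\zeta_i$. The coinvariants of $\ZZ[\zeta_i]$ are finite. Therefore
\[
L=(W\otimes_{\ZZ\pi}P)/\text{torsion}=w_0\otimes K_1\cong K_1 .
\]
The group $\Gamma_\pi$ acts on $L$. The images of $W\otimes P_1$ and $W\otimes P_2$ in $L$ are $\ZZ a_1$ and $\ZZ b_1$, so a flip takes $a_1$ to $\pm b_1$.

By Lemma \ref{lem:torus}(2), it suffices to show that $\Gamma(V_i)$ acts on $L$ through the genus-one group $D_i$ of $\Sigma_1$. By symmetry take $i=1$. The orientation-reversing element in (B4) preserves the $G_1$-invariant lift of $\Sigma_1$, so it acts through $D_1$. Let $c$ be a meridian of $V_1$ with a lift $\tilde c$. For $z\in K_1\subset P$ we have
\[
T_c(z)-z=\pm\sum_{\gamma\in\pi}\langle\gamma\tilde c,z\rangle\,\gamma\tilde c .
\]
If $z=a_1$, all coefficients vanish, because both loops bound in the cover of $V_1$. For any $z\in K_1$, the $G_1$-invariance of $z$ makes the coefficient constant on each coset $G_1\gamma$. So the sum equals $\sum_{\gamma\in G_1}\gamma y$ for some $y\in P_1$, and tensoring with $w_0$ gives $p_1(w_0\otimes y)$.

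Thus $T_c$ acts on $L$ by fixing $a_1$ and adding a multiple of $p_1a_1$ to $b_1$. This is the action of a power of $T_{a_1}\in D_1$. Now (B1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}(2)]
The group $\Gamma_\pi$ acts on the quotient of $\ker(H_1(\Sigma)\to H_1(M))$ by the radical of the intersection form on this kernel. The quotient has basis $a_1,\dots,a_k,b_1,\dots,b_k$. We write its endomorphisms as $2\times2$ arrays of $k\times k$ blocks.

Orient the loops so that $a_i+b_i\in3H_1(\Sigma_i)$. Put $\langle a_i,b_i\rangle=3\varepsilon_i$ and $Q=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_k)$, where $\varepsilon_i=\pm1$. Let $R$ be the set of integer matrices $tI+3B$, with $t\in\ZZ$ and $QB$ symmetric modulo $3$. This is a ring, since
\[
(tI+3B)(t'I+3B')\equiv tt'I+3(tB'+t'B)\pmod 9.
\]

We claim that $\Lambda$ acts by matrices with all blocks in $R$. By (B4), there are orientation-reversing elements of $\Gamma(V_1)$ and $\Gamma(V_2)$ that act on every $K_i$ by the involutions \eqref{eq:reflections}. Their blocks are scalar. If $c$ is a meridian of $V_1$ with class $\sum v_ia_i$, then $T_c^{\pm1}$ has identity diagonal blocks and one nonzero off-diagonal block, $\pm3vv^{T}Q\in R$. The same holds for $V_2$. The claim follows from (B1).

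Now let $c$ be a band sum of $a_1$ and $b_2$. By (B2), $T_c\in\Gamma$. This twist fixes $a_i$ for $i\ne2$ and sends $a_2$ to $a_2\pm3[c]$. Its upper left block is thus $I\pm3E_{12}$, where $E_{12}$ is a matrix unit. This block is not in $R$, so $T_c\notin\Lambda$.
\end{proof}

\section{The group $\Gamma$ for lens spaces}
\label{sec:lens}

\begin{theorem}\label{thm:lens}
Let $M=L(p,q)$, with $p$ odd or zero, and let $g\ge2$. Then $\Lambda$ is normal in $\Gamma$, and $\Gamma/\Lambda$ is cyclic of order $\gcd(p,g-1)$.
\end{theorem}

The case $p=1$ is \cite[Example 5.1]{KS}, so we assume $p\ne1$. By (B4), $\Sigma$ is the Heegaard torus with $g-1$ trivial handles added. We keep the notation $a$, $\ell$ and $b=qa+p\ell$ for oriented loops in $\Sigma_1$, and also for their homology classes. The map $j_*$ is intersection with $a$ modulo $p$. Hence $\Gamma_\pi^+$ is the stabilizer of the class of $a$ modulo $p$.

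Let $\Stab(a)\le\MCG^+(\Sigma)$ be the stabilizer of the oriented loop $a$, and $\Stab[a]$ the stabilizer of its integral homology class.

\begin{lemma}\label{lem:stab}
The groups $\Stab(a)$ and $\Stab(b)$ are contained in $\Lambda$.
\end{lemma}

\begin{proof}
Let $c_i$ be the band sum of $a_i$ and $a_{i+1}$ that occurs in Lickorish's system of loops, where $a_1=a$. The group $\Stab(a)$ is the image of the mapping class group of $\Sigma$ cut along $a$. So it is generated by the twists about $a_1,\dots,a_g$, $c_1,\dots,c_{g-1}$ and $b_2,\dots,b_g$ \cite[Section 4.4]{FM}. Each of these loops is a meridian of $V_1$ or $V_2$. The argument for $b$ is symmetric.
\end{proof}

Take disjoint copies $\ell_1,\dots,\ell_{g-1}$ of $\ell$ that cut the torus into annuli, and place one trivial handle in each annulus. With $\ell_g=\ell_1$, the class $\beta_i=T_{\ell_i}T_{\ell_{i+1}}^{-1}$ slides the $i$-th trivial handle once along $\ell$. Put $\beta=\beta_1$, and note that $\beta=1$ when $g=2$. By (B3), $\beta$ lies in $\Gamma$ and normalizes $\Lambda$.

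\begin{lemma}\label{lem:beta}
We have $\beta^p,\beta^{g-1}\in\Lambda$ and $\Stab[a]\le\Lambda\langle\beta\rangle$.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be $\Sigma$ with the first trivial handle removed. The slides of this handle represent the fundamental group of the unit tangent bundle of $\Sigma'$ in the normalizer of $\Lambda$. The fiber gives a twist about a meridian. A loop that is a meridian of either handlebody of $\Sigma'$ gives a product of twists about meridians. Modulo $\Lambda$, the representation therefore factors through $\pi=\ZZ/p$. Hence $\beta^p\in\Lambda$.

Suppose first that $g\ge3$. Call an oriented loop a \emph{neighbor} of $a$ if it is homologous to $a$ and cobounds a genus-one subsurface with $a$. The group $\Stab(a)$ is transitive on the neighbors for which this subsurface lies on a given side of $a$. The loops $\beta_i(a)$ are all neighbors on the same side, and $\beta^{-1}(a)$ is a neighbor on the other side. Consequently
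\[
\beta_i\in\Stab(a)\,\beta\,\Stab(a)\subset\beta\Lambda.
\]
Since $\beta_1\cdots\beta_{g-1}=1$, we get $\beta^{g-1}\in\Lambda$.

Moreover, the orbit of $a$ under $\Lambda\langle\beta\rangle$ contains all its neighbors. Putman \cite{Putman} proved that for $g\ge3$ any two homologous nonseparating loops are joined by a sequence of loops in which consecutive ones are disjoint and cobound a subsurface. By inserting further loops we may take these subsurfaces to have genus one. So the orbit contains every oriented loop homologous to $a$. Lemma \ref{lem:stab} now gives $\Stab[a]\le\Lambda\langle\beta\rangle$.

Suppose next that $g=2$. We use the cycles carrying $[a]$, as in \cite{BBM}. Put $B=\langle\Gamma^+(V_1),\Stab(a)\rangle\le\Lambda\cap\Stab[a]$. We make two observations.

(i) \emph{If $f\in\Stab[a]$ preserves $V_1$, then $f\in B$.} Let $\ell,x$ be the basis of $H_1(V_1)$ given by the two handles. Since $f$ preserves intersection with the disk bounded by $a$, it acts by $x\mapsto\pm x$ and $\ell\mapsto\ell+nx$. Such a map is realized by an element of $\Stab(a)$ preserving $V_1$: turn the second handle round, and slide a foot of the first handle over it. Since $\Out(F_2)=\mathrm{GL}_2(\ZZ)$, the class $f$ differs from this element by an element of $\Gamma^+(V_1)$.

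(ii) \emph{If a handlebody $V$ shares with $V_1$ a meridian $a'$ homologous to $a$, then $V\in BV_1$.} The group $\MCG^+(V_1)$ is transitive on oriented nonseparating meridians, so by (i) we may assume $a'=a$. Then $V$ is determined by a second nonseparating meridian disjoint from $a$, and $\Stab(a)$ is transitive on such loops.

Now let $f\in\Stab[a]$. Apply Lemma \ref{lem:surgery} to a map $u:\Sigma\to S^1$ with $u^{-1}(P)=a$ and to $u'=uf^{-1}$. We get multicurves $a=C_0,\dots,C_m=f(a)$, all homologous to $a$. Choose a handlebody $U_i$ in which all components of $C_i\cup C_{i+1}$ bound disks, and put $U_{-1}=V_1$ and $U_m=fV_1$.

If $C_i$ contains two non-isotopic nonseparating loops, these determine a handlebody, so $U_{i-1}=U_i$. Otherwise $C_i$ contains exactly one such loop up to isotopy. Its class is $\pm[a]$, because $[a]$ is primitive. By (ii) and induction, $fV_1\in BV_1$. By (i), $f\in B$.
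\end{proof}

\begin{lemma}\label{lem:vectors}
For every $f\in\Gamma_\pi^+$ there is $\lambda\in\Lambda^+$ with $\lambda f\in\Stab[a]$.
\end{lemma}

\begin{proof}
This is trivial for $p=0$, so let $p\ge3$ be odd. Let $H'$ be the orthogonal complement of $H_1(\Sigma_1)$ in $H_1(\Sigma)$. Write a primitive vector $v\equiv a\pmod p$ as
\[
v=\alpha a+p\nu\ell+pw=:(\alpha,\nu,w),\qquad\alpha\equiv1\ (\mathrm{mod}\ p),\quad w\in H'.
\]

The residue $\nu(f)$ of $\langle a,f(a)\rangle/p$ modulo $p$ is a homomorphism on $\Gamma_\pi^+$. Indeed, if $f(a)=a+pv_f$, then $v_{ff'}=v_f+f(v_{f'})$, and $f$ preserves intersection with $a$ modulo $p$.

Let $h_i\in\Gamma(V_i)$ be orientation-reversing elements as in (B4). Then $h_1(a)=-a$ and $h_2(x)=x+\theta(x)b$ on $H_1(\Sigma_1)$, where $\theta$ is linear and $\theta(b)=-2$. So $\nu(h_2h_1)=-\theta(a)$ and $q\theta(a)\equiv-2\pmod p$. As $p$ is odd, $\nu(h_2h_1)$ is a unit, and we may assume $\nu(f)=0$. It remains to move every $v$ with $p\mid\nu$ to $a=(1,0,0)$.

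By Lemma \ref{lem:stab}, $\Lambda^+$ realizes the maps $x\mapsto x+\langle c,x\rangle u+\langle u,x\rangle c$ for $c\in\{a,b\}$ and $u\in H'$. For primitive $u$, such a map is a product of twists about loops disjoint from $c$, in the classes $c+u$, $u$ and $c$. The other maps are powers of these. In coordinates they are
\begin{align*}
A_u&:(\alpha,\nu,w)\mapsto(\alpha+p\langle u,w\rangle,\ \nu,\ w+\nu u),\\
B_u&:(\alpha,\nu,w)\mapsto(\alpha+pq\langle u,w\rangle,\ \nu+p\langle u,w\rangle,\ w+(q\nu-\alpha)u).
\end{align*}
Write $\sim$ for equivalence under $\Lambda^+$.

(a) If $\gcd(\alpha,\nu)=1$, then $(\alpha,\nu,w)\sim(\alpha,\nu,0)$ for every $w$. For this, use $A_u$ and $B_u$ with $u\in\ZZ w$, and note that $\gcd(\nu,q\nu-\alpha)=1$.

(b) If $\nu\ne0$, then $(\alpha,\nu,w)\sim(1,\nu,0)$. Indeed, since $v$ is primitive, some $A_u$ makes $\alpha$ prime to $\nu$. By (a) we can then make $w$ primitive. Another $A_u$ makes $\alpha=1$, and (a) applies again.

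If $\nu=0$, then $T_b$ changes $\nu$ to $\pm p\alpha\ne0$. So by (b), every $v$ with $p\mid\nu$ is equivalent to $(1,pt,0)$ for some $t\ne0$. On the other hand, for primitive $w$ we have
\[
(1,0,0)\sim(1,0,w)\sim(1+pqt,\ pt,\ w')\sim(1,pt,0),
\]
by (a), a suitable $B_u$, and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lens}]
Since $\Lambda$ contains orientation-reversing elements, Lemmas \ref{lem:beta} and \ref{lem:vectors} give $\Gamma=\Gamma_\pi=\Lambda\langle\beta\rangle$. So $\Lambda$ is normal, and $\Gamma/\Lambda$ is cyclic of order dividing $\gcd(p,g-1)$. In Theorem \ref{thm:winding} we have $E=\ZZ/\gcd(p,2g-2)$, and $2E$ has order $\gcd(p,g-1)$. This gives the opposite inequality.
\end{proof}

\section{The group $\Gamma$ for $L(3,1)\#(\#_r(S^2\times S^1))$}
\label{sec:three}

\begin{theorem}\label{thm:three}
If $M=L(3,1)\#(\#_r(S^2\times S^1))$ and $g=r+1$, then $\Lambda=\Gamma$.
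\end{theorem}

The case $r=0$ is Lemma \ref{lem:torus}(1), so let $r\ge1$. By (B4), $\Sigma$ is the Heegaard torus $\Sigma'$ of $L(3,1)$ with $r$ tubes attached. Their belt loops $C_0=a_2\cup\dots\cup a_g$ bound disks on both sides. Write
\[
\Phi=\pi_1(V_1)=\langle x,y_1,\dots,y_r\rangle,\qquad\pi=\Phi/\ncl{x^3},
\]
where $x$ is the core of the solid torus and the $y_i$ run through the tubes.

Let $O(\Phi)$ and $O(\pi)$ be the groups of outer automorphisms that fix the conjugacy class of $x$. Both are generated by Nielsen moves on the $y_i$. These moves permute and invert the $y_i$, or multiply some $y_i$ on either side by another generator. (This is classical, and also follows from the connectedness of the complexes used below.) In particular $O(\Phi)\to O(\pi)$ is onto. Let $\mathcal N$ be its kernel.

The next lemma is in the spirit of Lucas's computation of kernels of lifting maps \cite{Lucas}.

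\begin{lemma}\label{lem:kernel}
The group $\mathcal N$ is the normal closure of the automorphism $\tau$ that sends $y_1$ to $y_1x^3$ and fixes the other generators.
\end{lemma}

\begin{proof}
Let $X_\Phi$ and $X_\pi$ be the spines of the outer spaces of the two free products $\langle x\rangle*\langle y_1,\dots,y_r\rangle$, relative to $\langle x\rangle$. A vertex is a minimal simplicial tree with trivial edge stabilizers, whose nontrivial vertex stabilizers are the conjugates of $\langle x\rangle$. A simplex is a chain of collapses. Both complexes are contractible, by Guirardel--Levitt \cite{GL}.

Dividing a $\Phi$-tree by $\ncl{x^3}$ gives a $\pi$-tree with the same quotient graph. This defines an $\mathcal N$-invariant simplicial map $X_\Phi\to X_\pi$. A simplex of either complex is specified by its quotient graph, a chain of forests in that graph, and a marking. A marking is given by a maximal subtree together with the image of $(x,y_1,\dots,y_r)$ under an automorphism fixing the conjugacy class of $x$.

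Every marking of $\pi$ lifts to $\Phi$, so the map is onto. If two simplices have the same image, lift one fundamental domain of the image tree to both. The two resulting markings agree in $\pi$, so they differ by an element of $\mathcal N$. Hence $X_\Phi/\mathcal N=X_\pi$.

Armstrong's theorem \cite{Armstrong} says that a group acting simplicially on a simply connected complex, with simply connected quotient, is generated by the elements that have fixed points. So $\mathcal N$ is generated by elements $\theta$ that fix a tree.

An equivariant automorphism of a tree in $X_\pi$ fixes all vertices with nontrivial stabilizer, and hence is the identity. Therefore $\theta$ acts trivially on the quotient graph, and so it also fixes the rose obtained by collapsing a maximal subtree. In a basis $x',y_1',\dots,y_r'$ for this rose,
\[
\theta(x')=x',\qquad\theta(y_i')=x'^{\,m_i}y_i'\,x'^{\,n_i}.
\]
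As $\theta$ is inner on $\pi$, after conjugating by a power of $x'$ all $m_i$ and $n_i$ are divisible by $3$. So $\theta$ is a product of conjugates of $\tau^{\pm1}$.
\end{proof}

Let $\mathcal G$ be the group of mapping classes that preserve $V_1$, $V_2$ and the conjugacy class of $x$ in $\Phi$. It normalizes $\Lambda$ and preserves $\Hb$. Permuting the feet of the tubes and sliding them along $\Sigma$ gives elements of $\mathcal G$ that realize all the Nielsen moves. Hence:
\begin{equation}\label{eq:goeritz}
\text{every $\phi\in\MCG(V_1)$ with $\phi_*\in O(\Phi)$ lies in $\Gamma(V_1)\,\mathcal G$.}
\end{equation}

We also use Magnus's theorem that two elements of a free group with the same normal closure are conjugate up to inversion \cite[Chapter II, Section 5]{LyS}.

\begin{lemma}\label{lem:orbit}
We have $\Gamma_\pi V_1=\Lambda V_1$.
\end{lemma}

\begin{proof}
Call a multicurve $C$ \emph{admissible} if its components are null-homotopic in $M$ and the fundamental group of each complementary piece has finite image in $\pi$. Each such image has order $1$ or $3$.

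Let $s$ be the first Betti number of the dual graph of $C$, and $t$ the number of pieces with nontrivial image. Planar pieces have trivial image, and $\pi$ is a quotient of the free product of a free group of rank $s$ and $t$ groups of order $3$. Homology with coefficients in $\ZZ/3$ and in $\mathbb Q$ gives $s+t\ge g$ and $s\ge r=g-1$. Also, $s$ plus the sum of the genera of the pieces equals $g$. So there are two possibilities.
\begin{enumerate}
\item[(i)] All pieces are planar. Then $C$ bounds disks in a unique handlebody, which lies in $\Hb$.
\item[(ii)] One piece has genus one and the others are planar. Then $C$ contains $r$ loops whose complement is connected, has genus one, and has image of order $3$.
\end{enumerate}
In case (ii), the genus-one piece contains a nonseparating loop that is null-homotopic in $M$. Adding it to $C$ leads to case (i). So every admissible multicurve bounds disks in some member of $\Hb$.

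Let $f\in\Gamma_\pi$. Take a map $u$ from $\Sigma$ to the wedge of $K(\ZZ/3,1)$ and $r$ circles that induces $j_*$ and has $u^{-1}(P)=C_0$. Apply Lemma \ref{lem:surgery} to $u$ and $uf^{-1}$. The multicurves $C_i$ and $C_i\cup C_{i+1}$ are admissible. Choosing a member of $\Hb$ for each union, we join $V_1$ to $fV_1$ by a sequence in $\Hb$ whose consecutive terms share an admissible multicurve. It thus suffices to show that $V\in\Lambda V_1$ whenever $V\in\Hb$ shares an admissible multicurve with $V_1$.

In case (i), $V=V_1$. In case (ii), let $C'$ be the system of $r$ loops. Its disks cut $V_1$ into a solid torus, whose core $x'$ is a primitive element of $\Phi$ of order $3$ in $\pi$. The surjection $\Phi/\ncl{x'^3}\to\pi$ is between isomorphic Hopfian groups, so it is injective. By Magnus's theorem, $x'$ is conjugate to $x^{\pm1}$.

Hence there is $\phi\in\MCG(V_1)$ with $\phi(C_0)=C'$ and $\phi_*\in O(\Phi)$. By \eqref{eq:goeritz}, $\phi$ normalizes $\Lambda$ and preserves $\Hb$. The handlebody $\phi^{-1}V$ has the loops of $C_0$ as meridians. So it is determined by a slope on $\Sigma'$ that is null-homotopic in $M$.

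The twists $T_{a_1},T_{b_1}$ and the elements in (B4) preserve $C_0$, and they generate the group $\langle D_1,D_2\rangle$ on $H_1(\Sigma')$. By Lemma \ref{lem:torus}(1), $\phi^{-1}V\in\Lambda V_1$. Thus $V\in\phi\Lambda V_1=\Lambda V_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $f\in\Gamma_\pi$. By Lemma \ref{lem:orbit}, we may assume $fV_1=V_1$. Then $f_*$ preserves $\ncl{x^3}$, so $f_*(x)$ is conjugate to $x^{\pm1}$. The sign is positive because $f_*$ is inner on $\pi$. So $f_*\in\mathcal N$.

Slide a foot of the first tube along $b_1$. This slide is a product of twists about meridians of $V_2$, so it lies in $\mathcal G\cap\Lambda$, and it induces a conjugate of $\tau^{\pm1}$. By Lemma \ref{lem:kernel}, some product $\lambda$ of $\mathcal G$-conjugates of this slide and its inverse satisfies $\lambda_*=f_*$ in $\Out(\Phi)$. We have $\lambda\in\Lambda$ by (B3), and $f\in\Gamma(V_1)\lambda\subset\Lambda$.
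\end{proof}

\section{Gap between $\Gamma$ and $\Lambda$ for open books}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a genus-$g$ Heegaard surface of $M$ that is induced from an open book decomposition or, more generally, is flippable. Then $\Lambda=\Gamma$ if and only if one of the following holds.
\begin{enumerate}
\item $M=\#_g(S^2\times S^1)$.
\item $M=L(3,1)\#\bigl(\#_{g-1}(S^2\times S^1)\bigr)$.
\item $M=L(p,q)$, where $p$ is odd or zero and $\gcd(p,g-1)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
There is no gap for $S^3$ or in case (1), by \cite[Examples 5.1 and 5.3]{KS}. Case (2) is Theorem \ref{thm:three}. In case (3), either $M=S^3$, or $g\ge2$ and Theorem \ref{thm:lens} applies.

Conversely, suppose that $\Lambda=\Gamma$ and $M\ne S^3$. By Theorem \ref{thm:even}, $n(M)$ is odd. By the geometrization theorem, every prime summand is then $S^2\times S^1$ or a spherical manifold with fundamental group of odd order. The latter are lens spaces \cite[Section 4]{Scott}. So (B4) applies.

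Suppose that $\Sigma$ is stabilized, so that $g\ge2$. If $M$ had two or more prime summands, then $\pi$ would be centerless and $2E=2H_1(M)\ne0$, contradicting Theorem \ref{thm:winding}. So $M$ is prime, and Theorem \ref{thm:lens} gives (3).

Suppose that $\Sigma$ is not stabilized. Then $g$ is the number of prime summands. By Theorem \ref{thm:minimal}(1), every lens space summand has order $3$. By Theorem \ref{thm:minimal}(2), there is at most one of them. This gives (1) or (2).
\end{proof}

Each of the three families occurs for open books. Families (1) and (2) come from boundary sums of open books with annular pages. For (3), plumbing Hopf bands realizes every sufficiently large genus. In particular, the hypothesis on $M$ in \cite[Theorem 8.1]{KS} cannot be weakened beyond Theorem \ref{thm:main}.

We have not determined when there is a gap for an arbitrary Heegaard splitting. Our results say nothing about splittings of high Hempel distance, and \cite[Question 8.15]{KS}, which asks whether these have no gap, is left open. The proof of Theorem \ref{thm:lens} also suggests the following question.

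\begin{question}
{\rm
Let $f\in\Gamma$ satisfy $\omega(f)\in2\ZZ\mu$ and $e(f)=0$. If $H_1(M)$ has no $2$-torsion and $\pi$ is centerless, does an extension of $f$ to some stabilization of $\Sigma$ lie in the group $\Lambda$ of that stabilization?
}
\end{question}

\end{document}
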